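\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{lemmaB}{Lemma B}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newtheorem*{not*}{Notation}
\newtheorem*{fact*}{Fact}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cR{\mathcal{R}}
\def\cZ{\mathcal{Z}}

\begin{document}

\title{Normed spaces with extremal Banach--Mazur distance and basis
constant using $n^\gamma$ random bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Theorems of Gluskin and Szarek provide $n$-dimensional normed spaces at
Banach--Mazur distance of order $n$ from each other, and spaces with basis
constant of order $\sqrt n$. The known constructions draw about $n^2$
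random bits. We show that, for every $\gamma>0$, both of these optimal
orders can be attained with $n^\gamma$ random bits.
\end{abstract}

\section{Introduction}

This paper concerns two invariants of finite-dimensional real normed
spaces. The Banach--Mazur distance between $n$-dimensional spaces $X$ and
$Y$ is
\[ d(X,Y)=\min\left\{\|T\|_{X\to Y}\,\|T^{-1}\|_{Y\to X}\;:\;
   T \text{ is an isomorphism}\right\}. \]
The basis constant $\mathrm{bc}(X)$ is the least number that bounds the
norms of all the partial sum projections of some basis of $X$. John's
theorem gives $d(X,Y)\le n$ and $\mathrm{bc}(X)\le\sqrt n$.

Both bounds have the right order. Gluskin \cite{G1} found spaces with
\begin{equation}\label{far}
d(X,Y)\ge cn~.
\end{equation}
Gluskin \cite{G2} and Szarek \cite{S1} then showed that basis constants are
unbounded, and Szarek's spaces satisfy
\begin{equation}\label{basis}
\mathrm{bc}(X)\ge c\sqrt n~.
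\end{equation}
The same method produces spaces with few operators \cite{S2}. On such a
space, an operator of norm much less than $\sqrt n$ is close to a multiple
of the identity on a large subspace.

The unit balls in these examples are polytopes with at least order $n$
independent random vertices. One may take the vertices to be random sign
vectors \cite{LMOT}, at a cost of order $n^2$ random bits. This cost is
built into the proofs. They take a union bound over a net of $n\times n$
matrices, so each matrix has to be excluded with failure probability
$e^{-cn^2}$. With $R$ random bits, no positive probability is smaller than
$2^{-R}$.

Derandomizing constructions of this kind is a long-standing problem; see
the lecture of Szarek \cite{S3} and the recent survey of Lassak and Szarek
\cite{LS}. Artstein-Avidan and Milman \cite{AM} proposed to measure
progress on such problems by the number of random bits. For Euclidean
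sections of $\ell_1^n$, Guruswami, Lee and Wigderson \cite{GLW} and Indyk
and Szarek \cite{IS} brought this number down to $n^\gamma$. For
(\ref{far}) and (\ref{basis}) we know of no earlier construction with
$o(n^2)$ bits.

We prove that $n^\gamma$ bits are enough for both. To \emph{generate} a
space will mean to output, in time polynomial in $n$, at most $2n$ vectors
in $\mathbb{Q}^n$ whose symmetric convex hull is its unit ball, up to
isometry.

\begin{thm}\label{thm1}
For every $\gamma>0$ there is $c_\gamma>0$ such that, for all large $n$,
one can generate from $n^\gamma$ random bits two $n$-dimensional spaces
that satisfy $d(X,Y)\ge c_\gamma n$ with probability $1-o(1)$.
\end{thm}

\begin{thm}\label{thm2}
For every $\gamma>0$ there is $C_\gamma$ such that, for all large $n$, one
can generate from $n^\gamma$ random bits an $n$-dimensional space $X$ that
has the following property with probability $1-o(1)$. There is a Euclidean
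norm $|\cdot|$ on $X$ such that every operator $T$ on $X$ admits a number
$\lambda\in\R$ and a subspace $V$ of codimension less than $n/10$ with
\[ |Tx-\lambda x|\le \frac{C_\gamma\|T\|_{X\to X}}{\sqrt n}\,|x|
   \quad\text{for every}\quad x\in V~. \]
\end{thm}

\begin{cor}\label{cor}
On a space with this property, every projection of rank between $n/4$ and
$3n/4$ has norm at least $\sqrt n/(2C_\gamma)$; hence (\ref{basis}) holds
with $c=1/(2C_\gamma)$. The same bound holds for every operator $T$ with
$T^2=-I$.
\end{cor}

The random bits can also be replaced by a search, which finds the spaces
deterministically in time $\exp(O(n^\gamma))$. Our constants deteriorate as
$\gamma\to0$, so we do not obtain (\ref{far}) or (\ref{basis}) in
deterministic polynomial time.

As in \cite{IS}, the saving comes from taking tensor powers of a small
random object. The difficulty here is that an operator between two tensor
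powers need not respect the factors. We overcome it with a Euclidean
counterpart of product expansion, a property of tensor codes studied by
Kalachev and Panteleev \cite{KP}.

\begin{not*}
We write $[D]=\{1,\dots,D\}$. The Euclidean norm of a vector, a matrix or
an array is $|\cdot|$. For a matrix $M$, the singular values are
$\|M\|=s_1(M)\ge s_2(M)\ge\cdots$, and $\|M\|_{1\to1}$ is the largest
$\ell_1$ norm of a column. The orthogonal projection onto a subspace $V$ is
$P_V$. A \emph{line in direction $j$} in $[D]^h$ is a set obtained by
fixing all the coordinates except the $j$-th.
\end{not*}

\section{Construction}\label{constr}

Put $k=\lceil2/\gamma\rceil$. Fix an integer $r\ge2$ and a rational number
\begin{equation}\label{theta}
0<\theta\le\frac1{30kr}~.
\end{equation}
Three further constants will depend on $r$ and $\theta$: an integer
$K\ge2$, and numbers $\eta\le\theta^2$ and $\delta$ that are reciprocals of
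integers. Let $D$ be a large multiple of $K^r/\eta$.

For $s\in[r]$ set $d_s=D/K^s$, and let $A_s$ be an $\eta d_s\times d_s$
matrix with entries $\pm d_s^{-1/2}$. All the signs are independent and
uniform. Let $B_s$ be the block diagonal matrix made of $K^s$ copies of
$A_s$. Thus $B_1,\dots,B_r$ have the same size $\eta D\times D$, but their
blocks have different sizes. Nothing else will be random, and the number of
bits is
\begin{equation}\label{bits}
\sum_{s=1}^r\eta d_s^2\le D^2~.
\end{equation}

Call a vector \emph{sparse} if it has at most $\delta D$ non-zero
coordinates. Let $\Sigma$ be a fixed set of $D\times D$ permutation
matrices containing $I$.

\begin{dfn}\label{good}
The matrices $B_1,\dots,B_r$ are \emph{good} if the following hold for all
$s\ne t$:
\begin{enumerate}
\item $\|B_sB_s^\top-I\|\le\theta$, and
$\|B_s\sigma(B_t\sigma')^\top\|\le\theta$ for $\sigma,\sigma'\in\Sigma$;
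\item $\frac12\sqrt\eta\,|x|\le|B_sx|\le2\sqrt\eta\,|x|$ for every sparse
$x\in\R^D$;
\item $|B_sZB_t^\top|\le\theta\sqrt\eta\,|Z|$ for every $D\times D$ matrix
$Z$ whose rows and columns are all sparse.
\end{enumerate}
\end{dfn}

It is the third condition that tells $B_s$ and $B_t$ apart. For $s=t$ it
would fail at $Z=I$.

\begin{lemma}\label{goodlemma}
For every $r$ and $\theta$ one can choose $K$, $\eta$ and $\delta$ so that
the matrices are good with probability $1-o(1)$ as $D\to\infty$, provided
that the cardinality of $\Sigma$ stays bounded.
\end{lemma}

The proof is given in Section~\ref{kron}. For the rest of this section,
assume that the matrices are good.

Let $\Omega=[D]^k$ and $N=D^k$. For a matrix $B$ with $D$ columns, let
$\cR_j(B)\subset\R^\Omega$ consist of the functions whose restriction to
each line in direction $j$ lies in the row space of $B$. Set
\[ \cA_s=\cR_1(B_s)+\dots+\cR_k(B_s)~. \]
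The quotient $\ell_1^N/\cA_s$ is the $k$-th projective tensor power of the
quotient of $\ell_1^D$ by the row space of $B_s$.

\begin{dfn}
A subspace $\cB\subset\R^\Omega$ \emph{avoids $s$} if
\begin{equation}\label{avoid}
\cB=\sum_{(t,j)\in\mathcal I}\cR_j(B_t\sigma_{tj})
\end{equation}
for some $\mathcal I\subset([r]\setminus\{s\})\times[k]$ and
$\sigma_{tj}\in\Sigma$.
\end{dfn}

For example, $\cA_t$ avoids every $s\ne t$. A sum of at most $kr$ spaces
$\cR_j(B_t\sigma)$ has dimension at most
\begin{equation}\label{dim}
kr\eta N\le\theta N/30~.
\end{equation}

\begin{dfn}
A matrix $M$ is \emph{$(\eps,\tau)$-small} if $M=M_1+M_2$, where
$\operatorname{rank}M_1\le\eps N$ and $|M_2|\le\tau$.
\end{dfn}

Both parameters add when matrices are added. An $(\eps,\tau)$-small matrix
satisfies
\begin{equation}\label{sv}
s_m(M)\le\frac{\tau}{\sqrt{m-\eps N}}\quad\text{for}\quad m>\eps N~.
\end{equation}
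Our main lemma is the following; we prove it in Section~\ref{single}.

\begin{lemma}\label{main}
Suppose that $\cB$ avoids $s$, and that an $N\times N$ matrix $M$ satisfies
$M\cA_s\subset\cB$. Then $M$ is $(\theta,C_0\|M\|_{1\to1})$-small, where
$C_0$ depends only on $k$, $r$ and $\theta$.
\end{lemma}

To reach every dimension $n$, we use spaces of the form
\begin{equation}\label{pad}
X(\cA)=(\ell_1^{gN}/\cA)\oplus_1\ell_1^q~,\qquad q=n-gN+\dim\cA~.
\end{equation}
Here $g$ will depend only on $k$, and $D$ is the largest multiple of
$K^r/\eta$ with $gD^k\le n$. Then $gN=(1-o(1))n$, and by (\ref{bits}) we use
at most $n^{2/k}\le n^\gamma$ bits. The subspace $\cA$ will obey the bound
(\ref{dim}), so that $q\le n/100$ for large $n$. It will be spanned by
listed vectors with entries $0,\pm1$. Gaussian elimination therefore gives
a rational matrix of the quotient map, and so generates $X(\cA)$.

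We identify $\ell_1^{gN}/\cA$ with $\cA^\perp$, which gives $X(\cA)$ a
Euclidean norm. Let $T:X(\cA)\to X(\cA')$ be an operator, and let $T_0$ be
its corner between the two first summands. Then $T-(T_0\oplus0)$ has rank
at most $n/50$. For each unit coordinate vector $e_i$, let $Me_i$ be a
representative of $T_0(e_i+\cA)$ with the least $\ell_1$ norm. We call the
resulting matrix $M$ a \emph{lift} of $T$. It satisfies
\begin{equation}\label{lift}
\|M\|_{1\to1}\le\|T\|_{X(\cA)\to X(\cA')}~,\quad M\cA\subset\cA'~,\quad
T_0=P_{\cA'^\perp}M|_{\cA^\perp}~.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $r=2$, $\theta=1/(60k)$, $\Sigma=\{I\}$ and $g=1$, and let
$X=X(\cA_1)$, $Y=X(\cA_2)$. Let $T:X\to Y$ be an isomorphism. By
Lemma~\ref{main} and (\ref{lift}), $T$ is the sum of an operator of rank at
most $\theta N+n/50\le n/4$ and an operator of Euclidean norm at most
$C_0\|T\|_{X\to Y}$. The same reasoning applies to $T^{-1}$. With
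$m=\lceil n/2\rceil$, inequality (\ref{sv}) gives
\[ 1\le\frac{s_m(T)}{s_{n+1-m}(T)}=s_m(T)\,s_m(T^{-1})
   \le\frac{4C_0^2}{n}\,\|T\|_{X\to Y}\|T^{-1}\|_{Y\to X}~.\qedhere \]
\end{proof}

For Theorem~\ref{thm2} we borrow a device from algebra (see Brenner
\cite{B}): an operator that preserves sufficiently many coordinate blocks
and graphs between them must be scalar. We mark each block and each graph
with its own subspace $\cA_s$. The graphs come from the following theorem
of Kassabov \cite{Ka}.

\begin{fact*}
There are absolute constants $L$ and $\kappa>0$, and for every $D$ an
explicit list of $L$ generators of the symmetric group $\mathrm{Sym}(D)$,
closed under inversion, with the following property. In every orthogonal
representation, the distance from a vector $z$ to the invariant vectors is
at most $\kappa^{-1}\max|\sigma z-z|$, the maximum being over the
generators.
\end{fact*}

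Let $\Sigma$ consist of the products of at most two generators. Let $\Pi$
be the list of the $kL$ permutations of $\Omega$ that apply one generator
to one coordinate. We regard them as $N\times N$ matrices.

\begin{lemma}\label{schur}
There are $\eps_0>0$ and $C_1$, depending only on $k$, with the following
property. Let $1/D\le\eps\le\eps_0$ and $\tau>0$. If $F\pi-\pi F$ is
$(\eps,\tau)$-small for every $\pi\in\Pi$, then $F-\lambda I$ is
$(C_1\eps,C_1\tau)$-small for some $\lambda\in\R$.
\end{lemma}

This lemma is proved in Section~\ref{commute}.

Consider the simple graph with vertex set $\mathcal V=\{0,1\}\sqcup\Pi$ and
edges $(0,1)$, $(0,\pi)$ and $(1,\pi)$ for $\pi\in\Pi$. Put $\pi_e=\pi$ if
$e=(1,\pi)$, and $\pi_e=I$ for the other edges. There are $g=kL+2$
vertices. The vertices and edges together number $r=3kL+3$, and we identify
them with the elements of $[r]$.

For a vertex $v$, let $\iota_v:\R^\Omega\to\R^{\mathcal V\times\Omega}$ be
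the inclusion of the $v$-th block, and let $\phi_v=\iota_v^\top$. For an
edge $e=(u,v)$, let
\[ \iota_e=\iota_u+\iota_v\pi_e~,\qquad \phi_e=\phi_v-\pi_e\phi_u~. \]
The space of Theorem~\ref{thm2} is $X=X(\cA)$, where
\[ \cA=\sum_{s=1}^r\iota_s\cA_s~. \]

\begin{proof}[Proof of Theorem~\ref{thm2}]
We take $\theta$ small enough in terms of $k$. Let $M$ be a lift of an
operator $T\ne0$ on $X$, and put $\tau=2C_0\|T\|_{X\to X}$.

Let $(s,\phi)$ be either a pair $(u,\phi_v)$ with distinct vertices $u,v$,
or a pair $(e,\phi_e)$. In both cases $\phi\iota_s=0$. Two distinct edges
share at most one vertex. Hence, for $t\ne s$, the matrix $\phi\iota_t$ is
either zero or of the form $\pm\sigma_1\otimes\dots\otimes\sigma_k$ with
$\sigma_j\in\Sigma$. In the latter case it maps $\cR_j(B_t)$ onto
$\cR_j(B_t\sigma_j^{-1})$. Thus $\phi\cA$ avoids $s$. Moreover,
\[ (\phi M\iota_s)\cA_s\subset\phi\cA~,\qquad
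   \|\phi M\iota_s\|_{1\to1}\le2\|M\|_{1\to1}~. \]
By Lemma~\ref{main}, $\phi M\iota_s$ is $(\theta,\tau)$-small.

In particular, the blocks $M_{vu}=\phi_vM\iota_u$ with $u\ne v$ are
$(\theta,\tau)$-small. For an edge $e=(u,v)$ we have
\[ \phi_eM\iota_e=M_{vv}\pi_e-\pi_eM_{uu}+M_{vu}-\pi_eM_{uv}\pi_e~, \]
so $M_{vv}\pi_e-\pi_eM_{uu}$ is $(3\theta,3\tau)$-small. The edges at $0$
show that every $M_{vv}-M_{00}$ is $(3\theta,3\tau)$-small. The edge
$(1,\pi)$ then shows that $M_{00}\pi-\pi M_{00}$ is
$(9\theta,9\tau)$-small.

Apply Lemma~\ref{schur} to $M_{00}$ and add up the $g^2$ blocks. We find
$\lambda$ such that $M-\lambda I$ is $(C_2\theta,C_2\tau)$-small, where
$C_2$ depends only on $k$. We may assume that $C_2\theta\le1/20$. By
(\ref{lift}), $T-\lambda I$ is then the sum of an operator of rank at most
$n/20+n/50=0.07n$ and an operator of Euclidean norm at most $C_2\tau$.
Therefore
\[ s_{\lceil n/10\rceil}(T-\lambda I)\le\frac{C_2\tau}{\sqrt{0.03n}}~, \]
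which is the assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $\alpha=C_\gamma\|T\|_{X\to X}/\sqrt n$. If $T$ is a projection as in
the statement, then $V$ contains non-zero vectors of its kernel and of its
range. So $|\lambda|\le\alpha$ and $|1-\lambda|\le\alpha$, whence
$\alpha\ge1/2$. If $T^2=-I$, take a unit vector $x\in V\cap T^{-1}V$. From
\[ -(1+\lambda^2)x=(T-\lambda I)Tx+\lambda(T-\lambda I)x \]
we get
$1+\lambda^2\le\alpha(|\lambda|+\alpha)+|\lambda|\alpha
\le2\alpha^2+\lambda^2$, and again $\alpha\ge1/2$.
\end{proof}

\begin{rmk*}
Once the support of $x$ or $Z$ is fixed, each inequality in
Definition~\ref{good} amounts to the positive semidefiniteness of rational
matrices of size polynomial in $D$. There are at most $2^{D^2}$ supports
and $2^{D^2}$ choices of signs. Good matrices can thus be found by
exhaustive search in time $\exp(O(D^2))\le\exp(O(n^\gamma))$.
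\end{rmk*}

\section{Two sign matrices acting on a sparse matrix}\label{kron}

In this section $C$ denotes absolute constants. We need the following
standard estimate \cite[Theorem~4.6.1]{V}.

\begin{lemmaA}
Let $W$ be a $b\times d$ matrix of independent random signs, let
$V\subset\R^d$ be a fixed subspace, and let $u\ge0$. With probability at
least $1-2e^{-u^2}$, every unit vector $x\in V$ satisfies
\[ \big|\,|Wx|-\sqrt b\,\big|\le C\big(\sqrt{\dim V}+u\big)~. \]
\end{lemmaA}

Lemma~A will give the first two conditions of Definition~\ref{good}. The
third one comes from the next lemma.

\begin{lemma}\label{chaos}
Let $A$ be a fixed $a\times d'$ matrix with $\|A\|\le2$, and let
$0<\beta,\rho\le1$. Let $\cZ$ be the set of $d'\times d$ matrices $Z$ with
$|Z|\le1$ and $|AZ|\le\beta$ that have at most $\rho d$ non-zero entries in
each row. Let $W$ be a $b\times d$ matrix of independent random signs,
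$b\le d$, and let $1\le p\le d$. With probability at least $1-2^{-p}$,
every $Z\in\cZ$ satisfies
\[ |AZW^\top|^2\le b\beta^2+C\beta\sqrt d\,
   \Big(\sqrt a+\sqrt{\rho d\log(e/\rho)}+\sqrt p\Big)~. \]
\end{lemma}

\begin{proof}
Write $U=AZ$, and define a seminorm on $d\times d$ matrices by
\[ \Phi(Q)=\sup_{Z\in\cZ}|\langle Q,U^\top U\rangle|~. \]
Since $|UW^\top|^2=b|U|^2+\langle W^\top W-bI,U^\top U\rangle$, it suffices
to bound $\Phi(W^\top W-bI)$.

We begin by decoupling, as is usual for such suprema (cf.\ \cite{KMR}). Let
$W'$ be an independent copy of $W$, and let $\Gamma$ be an independent
standard Gaussian $b\times d$ matrix. The matrix $W^\top W-bI$ is a
quadratic form in the signs with no diagonal terms. The decoupling
inequality for convex functions \cite[Theorem~8.11]{FR} gives the first of
the inequalities
\begin{equation}\label{dec}
\E\,\Phi(W^\top W-bI)^p\le\E\,\Phi(4W^\top W')^p
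\le\E\,\Phi\big(4\sqrt{\pi/2}\;\Gamma^\top W'\big)^p~.
\end{equation}
The second is Jensen's inequality, applied after conditioning on the signs
of the entries of $\Gamma$.

Fix $W'$. Then $\Phi(\Gamma^\top W')=\sup_Z|\xi_Z|$, where
$\xi_Z=\langle\Gamma,W'U^\top U\rangle$ is a Gaussian process. We compare it
with a process built from the $a\times d$ matrices
\[ H=(UU^\top)^{1/2}U~,\qquad\text{for which}\qquad
   (H^\top H)^{1/2}=U^\top U~. \]
The inequality of Araki and Yamagami \cite{AY} states that
\[ \big|(H_1^\top H_1)^{1/2}-(H_2^\top H_2)^{1/2}\big|
   \le\sqrt2\,|H_1-H_2| \]
for any two matrices of the same size. So $\xi_{Z_1}-\xi_{Z_2}$ has
standard deviation at most $\sqrt2\,\|W'\|\,|H_1-H_2|$. Let $\Gamma'$ be a
standard Gaussian $a\times d$ matrix. As $0\in\cZ$, symmetry and the
Sudakov--Fernique inequality yield
\begin{equation}\label{sf}
\E\sup_Z|\xi_Z|\le2\,\E\sup_Z\xi_Z
\le2\sqrt2\,\|W'\|\;\E\sup_Z\langle\Gamma',H\rangle~.
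\end{equation}

Let $z_i$ be the rows of $Z$, and let $m_i\in\R^a$ be the columns of
$(UU^\top)^{1/2}A$. Then $\sum|m_i|^2\le4|U|^2\le4\beta^2$, and
\[ \langle\Gamma',H\rangle=\sum_i\langle m_i,\Gamma'z_i\rangle
   \le2\beta\max_E\|\Gamma'_E\|~, \]
where $\Gamma'_E$ runs over the submatrices with $\lfloor\rho d\rfloor$
columns. There are at most $(e/\rho)^{\rho d}$ of these. The norm of each is
a $1$-Lipschitz function of $\Gamma'$ with mean at most
$\sqrt a+\sqrt{\rho d}$. By Gaussian concentration,
\begin{equation}\label{width}
\E\sup_Z\langle\Gamma',H\rangle
\le2\beta\Big(\sqrt a+3\sqrt{\rho d\log(e/\rho)}\Big)~.
\end{equation}

The function $\Gamma\mapsto\sup_Z|\xi_Z|$ has Lipschitz constant at most
$\beta^2\|W'\|\le\beta\|W'\|$. Concentration, together with (\ref{sf}) and
(\ref{width}), bounds its $L_p$ norm by
\[ C\beta\,\|W'\|\Big(\sqrt a+\sqrt{\rho d\log(e/\rho)}+\sqrt p\Big)~. \]
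Finally, $(\E\|W'\|^p)^{1/p}\le C\sqrt d$ by Lemma~A, because $b,p\le d$.
Insert these bounds in (\ref{dec}) and apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{goodlemma}]
We choose $K$ large, then $\eta$ small, and then $\delta$ small. Put
$\rho=\delta K^r$, so that $\delta D\le\rho d_s$ for all $s$. Each estimate
below holds with probability $1-o(1)$, and their number is bounded.

\emph{Condition 1.} Apply Lemma~A to $\sqrt{d_s}A_s^\top$ with
$u=\sqrt{\eta d_s}$. It shows that the singular values of $A_s$, and so of
$B_s$, are within $C\sqrt\eta$ of $1$. This gives the first inequality for
small $\eta$, and in particular $\|B_s\|\le2$.

For the second inequality, condition on $B_t$. The range of
$\sigma(B_t\sigma')^\top$ has dimension at most $\eta D$. Cut each vector
of this range into its $K^s$ blocks of length $d_s$. The blocks span a
subspace $V\subset\R^{d_s}$ of dimension at most
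$K^s\eta D=\eta K^{2s}d_s$. By Lemma~A with the same $u$, the norm of $A_s$
on $V$ is at most $CK^r\sqrt\eta$. Hence
$\|B_s\sigma(B_t\sigma')^\top\|\le2CK^r\sqrt\eta\le\theta$ for small
$\eta$.

\emph{Condition 2.} It is enough to treat $A_s$ and sum over the blocks.
Apply Lemma~A to $\sqrt{d_s}A_s$ and to each coordinate subspace of
dimension $\lfloor\rho d_s\rfloor$, with $u=\sqrt{\eta d_s}/(4C)$. There are
at most $(e/\rho)^{\rho d_s}$ such subspaces. If $\rho$ is small in terms of
$\eta$, the total failure probability is $o(1)$ and the error term is at
most $\sqrt{\eta d_s}/2$.

\emph{Condition 3.} After transposing we may assume that $s>t$, so that
$d_s\le d_t/K$. After cutting $Z$ into blocks of size $d_s\times d_t$, it
remains to bound $|A_sZA_t^\top|$ for one block $Z$ with $|Z|=1$. Fix $A_s$
satisfying the estimates already proved for it. The columns of $Z$ are
sparse, so $|A_sZ|\le2\sqrt\eta$. The rows are sparse too, so
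Lemma~\ref{chaos} applies with
\[ A=A_s~,\quad W=\sqrt{d_t}\,A_t~,\quad a=\eta d_s~,\quad
   \beta=2\sqrt\eta~,\quad p=\sqrt{d_t}~. \]
Dividing by $d_t$, we obtain
\[ |A_sZA_t^\top|^2\le4\eta^2+\frac{2C\eta}{\sqrt K}
   +2C\sqrt\eta\Big(\sqrt{\rho\log(e/\rho)}+d_t^{-1/4}\Big)~. \]
The second term is at most $\theta^2\eta/3$ by the choice of $K$. So is the
first, by the choice of $\eta$, and so is the third, for small $\delta$ and
large $D$.
\end{proof}

\begin{rmk*}
The map $Z\mapsto AZB^\top$ on matrices with sparse rows and columns was
studied by Dasarathy, Shah, Bhaskar and Nowak \cite{DSBN} for sparse
recovery. Closer to condition~3 is the work of Chattopadhyay, Ringach and
Spooner \cite{CRS} on product expansion of random codes. They bound the
norms of sparse submatrices of tensor Gram matrices formed from random
signs.
\end{rmk*}

\section{Bound for a single operator}\label{single}

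Fix good matrices, an index $s$, and a subspace $\cB$ as in (\ref{avoid}).
First we compare $P_\cB$ with the matrices that define $\cB$. For
$x\in\R^\Omega$,
\begin{equation}\label{frame}
|P_\cB x|^2\le2\sum_{(t,j)\in\mathcal I}\ \sum_{\ell}
\big|B_t\sigma_{tj}\,(x|_\ell)\big|^2~,
\end{equation}
where $\ell$ runs over the lines in direction $j$.

Indeed, fix $j$ and stack the matrices $B_t\sigma_{tj}$ with
$(t,j)\in\mathcal I$ into one matrix $\widehat B$. Condition~1 gives
$\|\widehat B\widehat B^\top-I\|\le r\theta\le1/2$. So the projection of
$y\in\R^D$ onto the row space of $\widehat B$ has squared norm at most
$2|\widehat By|^2$. Let $P_j$ apply this projection on every line in
direction $j$. The $P_j$ act on different tensor factors and hence commute.
Therefore $P_\cB=I-\prod_j(I-P_j)\le\sum_jP_j$, and (\ref{frame}) follows.

A set of small density may still be dense on some lines. We handle this
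with a notion taken from Kalachev and Panteleev \cite{KP}.

\begin{dfn}
A set $S\subset[D]^h$ is \emph{closed} if every line either lies in $S$ or
meets $S$ in at most $\delta D$ points.
\end{dfn}

\begin{lemmaB}
Every set $S_0\subset[D]^h$ lies in a closed set whose cardinality is at
most $2^h(2^h/\delta)^h$ times that of $S_0$.
\end{lemmaB}

A bound of this form is in \cite{KP}; Appendix~\ref{app} contains a proof.
The next lemma deals with one tensor factor of the domain and all the
factors of the range.

\begin{lemma}\label{step}
Let $S\subset[D]\times\Omega=[D]^{k+1}$ be closed, and let
\[ J=\{\omega\in\Omega\;:\;[D]\times\{\omega\}\subset S\}~. \]
Every $D\times N$ matrix $f$ supported on $S$ can be written as
$f=f_1+f_2+w$, where the rows of $f_1$ lie in $\cB$, the matrix $f_2$ is
supported on $[D]\times J$, and
\[ |w|\le\frac4{\sqrt\eta}\,|B_sf(I-P_\cB)|~. \]
\end{lemma}

\begin{proof}
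Consider the following two kinds of matrices supported on $S$:
\begin{enumerate}
\item[(a)] for $(t,j)\in\mathcal I$ and a line $\ell\subset\Omega$ in
direction $j$ with $\{i\}\times\ell\subset S$, the matrices that vanish off
$\{i\}\times\ell$ and agree on it with a vector of the row space of
$B_t\sigma_{tj}$;
\item[(b)] the matrices supported on $[D]\times J$ whose columns lie in
$\ker B_s$.
\end{enumerate}
Let $w$ be the component of $f$ orthogonal to all of them. Then
$f-w=f_1+f_2$, where $f_1$ is a sum of matrices of kind (a) and $f_2$ is of
kind (b). The matrix $w$ is supported on $S$, and
\begin{equation}\label{same}
B_sw(I-P_\cB)=B_sf(I-P_\cB)~.
\end{equation}

Write $w=w_0+w_1$, where $w_1$ consists of the columns indexed by $J$. The
columns of $w_0$ are sparse, because $S$ is closed. The columns of $w_1$
lie in the row space of $B_s$, by orthogonality to (b). Conditions 2 and 1,
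applied column by column, give
\begin{equation}\label{cols}
|w_0|\le|w|\le\frac2{\sqrt\eta}\,|B_sw|~,\qquad|w_1|\le2|B_sw|~.
\end{equation}

Now fix $(t,j)\in\mathcal I$ and a line $\ell\subset\Omega$ in direction
$j$, and put $\sigma=\sigma_{tj}$. Let $w^\ell$ be the $D\times D$
submatrix of $w$ with columns in $\ell$. If $\{i\}\times\ell\subset S$,
then $B_t\sigma$ annihilates the $i$-th row of $w^\ell$, by orthogonality
to (a). Replacing all these rows by zero therefore leaves
$w^\ell(B_t\sigma)^\top$ unchanged. The remaining rows are sparse.

Let $Z_0$ and $Z_1$ be what remains of $w_0^\ell$ and $w_1^\ell$. Then
$Z_0\sigma^\top$ has sparse rows and columns, and $Z_1\sigma^\top$ has
sparse rows. By conditions 3 and 2, and since $\|B_s\|\le2$,
\[ |B_sw^\ell(B_t\sigma)^\top|
   \le\theta\sqrt\eta\,|w_0^\ell|+4\sqrt\eta\,|w_1^\ell|~. \]
Sum over $\ell$, and use (\ref{cols}) and $\sqrt\eta\le\theta$:
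\[ \Big(\sum_\ell|B_sw^\ell(B_t\sigma)^\top|^2\Big)^{1/2}
   \le\theta\sqrt\eta\,|w_0|+4\sqrt\eta\,|w_1|\le10\,\theta\,|B_sw|~. \]
Applying (\ref{frame}) to the rows of $B_sw$ and recalling (\ref{theta}),
we get
\[ |B_swP_\cB|^2\le200\,kr\theta^2\,|B_sw|^2\le\tfrac14|B_sw|^2~. \]
Hence $|B_sw|\le2|B_sw(I-P_\cB)|$, and the lemma follows from (\ref{same})
and (\ref{cols}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main}]
We may assume that $\|M\|_{1\to1}=1$. Consider the array
\[ F(i,\omega)=(Me_i)(\omega)~,\qquad
   i=(i_1,\dots,i_k)\in[D]^k~,\quad\omega\in\Omega~. \]
Call an array \emph{null} if it lies in $\cB$ as a function of $\omega$,
whatever the values of the other variables. Since $M\cA_s\subset\cB$,
applying $B_s$ to $F$ in any one of the variables $i_j$ gives a null array.

Let $\Lambda$ be the constant of Lemma~B for $h=k+1$, and put
$\rho=\theta/(2\Lambda^k)$. We show by induction on $j=0,1,\dots,k$ that
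\begin{equation}\label{ind}
F=(\text{a null array})+G_j+R_j~,\qquad
|R_j|\le\big(1+8/\sqrt\eta\big)^j\rho^{-1/2}~,
\end{equation}
where $G_j$ is supported on $[D]^j\times S_j$, and the set
$S_j\subset[D]^{k-j}\times\Omega$ has density at most $\Lambda^j\rho$.

For $j=0$, let $G_0$ consist of the entries of $F$ that exceed $1/(\rho N)$
in absolute value, and let $R_0=F-G_0$. The absolute values of all the
entries add up to at most $N$. So $G_0$ has at most $\rho N^2$ non-zero
entries, and $|R_0|^2\le N/(\rho N)=1/\rho$.

Suppose that (\ref{ind}) holds for $j-1$. For each
$v=(i_{j+1},\dots,i_k)$, the section of $S_{j-1}$ at $v$ is a subset of
$[D]\times\Omega$. Enlarge it to a closed set $S^v$ by Lemma~B, and let
$J^v\subset\Omega$ be the associated set from Lemma~\ref{step}. The density
of $J^v$ is at most that of $S^v$. Hence
\[ S_j=\{(v,\omega)\;:\;\omega\in J^v\} \]
has density at most $\Lambda^j\rho$.

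For each $u=(i_1,\dots,i_{j-1})$, the matrix $f=G_{j-1}(u,\cdot,v,\cdot)$ is
supported on $S^v$. Put $f'=R_{j-1}(u,\cdot,v,\cdot)$. The rows of
$B_s(f+f')$ lie in $\cB$, so
\[ |B_sf(I-P_\cB)|=|B_sf'(I-P_\cB)|\le2|f'|~. \]
Lemma~\ref{step} gives $f=f_1+f_2+w$ with $|w|\le8|f'|/\sqrt\eta$. Add the
matrices $f_1$ to the null array, add the matrices $w$ to $R_{j-1}$, and
collect the matrices $f_2$ into $G_j$. As $J^v$ does not depend on $u$, the
array $G_j$ is supported on $[D]^j\times S_j$. This completes the
induction.

Finally, read (\ref{ind}) for $j=k$ as a decomposition of the matrix
$F=M^\top$. The null part has rank at most $\dim\cB\le\theta N/30$. The
matrix $G_k$ has at most $\Lambda^k\rho N=\theta N/2$ non-zero columns. So
the lemma holds with $C_0=(1+8/\sqrt\eta)^k\rho^{-1/2}$.
\end{proof}

\section{Matrices that almost commute with permutations}\label{commute}

The low rank parts of the commutators in Lemma~\ref{schur} may have
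arbitrarily large norm, so we cannot use the spectral gap on $F$ itself. We
use it on the orthogonal projection $G(F)$ onto the graph
$\{(x,Fx)\}\subset\R^{2N}$.

\begin{lemma}\label{graph}
If $F-F'$ is $(\eps,\tau)$-small, then
$|G(F)-G(F')|\le\sqrt2\,(\sqrt{\eps N}+\tau)$.
\end{lemma}

\begin{proof}
The two projections have the same rank, so
\[ |G(F)-G(F')|^2=2\,|(I-G(F'))G(F)|^2~. \]
If $F-F'$ has rank at most $\eps N$, the two graphs share a subspace of
codimension at most $\eps N$ in each, and the right-hand side is at most
$2\eps N$. For general $F'$, take an orthonormal basis $(x_i,Fx_i)$ of the
graph of $F$. Then $\sum x_ix_i^\top\le I$, and the right-hand side is at
most $2\sum|(F-F')x_i|^2\le2|F-F'|^2$. Combine the two bounds by the
triangle inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{schur}]
Here $C$ and $C'$ depend only on $k$. Let
\[ \mu=\min_{\lambda\in\R}s_{\lceil N/2\rceil}(F-\lambda I)~. \]
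Subtracting a scalar from $F$ and rescaling $F$ and $\tau$, we may assume
that the minimum is attained at $\lambda=0$ and that
\begin{equation}\label{norm}
\max\big(\mu,\ \tau/\sqrt{\eps N}\big)=1~.
\end{equation}
The first block column of $G(F)$ consists of
\[ Z_1=(I+F^\top F)^{-1}\quad\text{and}\quad Z_2=FZ_1~. \]
Conjugating $F$ by $\pi$ conjugates both blocks. By Lemma~\ref{graph},
\[ |\pi Z_i\pi^{-1}-Z_i|\le3\sqrt{\eps N}~,\qquad\pi\in\Pi,\ i=1,2~. \]

Let $\mathcal E_j$ average a matrix over conjugation by $\mathrm{Sym}(D)$,
acting on the $j$-th coordinate of $\Omega$. This is an orthogonal
projection in the space of matrices. Kassabov's theorem gives
$|Z_i-\mathcal E_jZ_i|\le3\kappa^{-1}\sqrt{\eps N}$. So $Z_i$ is within
$3k\kappa^{-1}\sqrt{\eps N}$ of
$\overline Z_i=\mathcal E_1\cdots\mathcal E_kZ_i$.

The matrix $\overline Z_i$ has operator norm at most $1$. It is a linear
combination of tensor products whose factors are identity matrices and
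all-ones matrices. Hence it acts as a scalar $z_i\in[-1,1]$ on the
functions that have zero sum on every line. These functions form a subspace
of codimension at most $kN/D\le k\eps N$. It follows that
\begin{equation}\label{scalar}
|Z_i-z_iI|\le C\sqrt{\eps N}~,\qquad i=1,2~.
\end{equation}

Since $\mu\le1$, at least $N/2$ eigenvalues of $Z_1$ are at least $1/2$. If
$\eps_0$ is small, (\ref{scalar}) forces $z_1\ge1/4$. Put
$\lambda=z_2/z_1$. Then $|\lambda|\le4$, and
\[ |(F-\lambda I)Z_1|=|(Z_2-z_2I)-\lambda(Z_1-z_1I)|\le5C\sqrt{\eps N}~. \]
By (\ref{scalar}), at most $64C^2\eps N$ eigenvalues of $Z_1$ are less than
$1/8$. The restriction of $F-\lambda I$ to the span of the other
eigenvectors has Euclidean norm at most $40C\sqrt{\eps N}$. Thus
$F-\lambda I$ is $(C'\eps,C'\sqrt{\eps N})$-small.

For small $\eps_0$, inequality (\ref{sv}) now gives
$\mu\le2C'\sqrt\eps<1$. By (\ref{norm}) this means that
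$\tau=\sqrt{\eps N}$, and the lemma holds with $C_1=C'$.
\end{proof}

\appendix

\section{Proof of Lemma B}\label{app}

For $E\subset[h]$, an \emph{$E$-box} is a subset of $[D]^h$ obtained by
fixing the coordinates outside $E$. Put $\zeta=\delta2^{-h}$. Call an
$E$-box \emph{heavy} if the density of $S_0$ in it is at least
$\zeta^{\#E}$, and let $S$ be the union of all the heavy boxes.

The heavy $\emptyset$-boxes are the points of $S_0$, so $S_0\subset S$. For
a fixed $E$ the $E$-boxes are disjoint, and the heavy ones contain at most
$\zeta^{-h}\,\#S_0$ points in total. Summing over $E$ gives the stated
bound on the cardinality of $S$.

To see that $S$ is closed, suppose that a line $\ell$ in direction $j$ does
not lie in $S$ but meets $S$ in more than $\delta D$ points. An $E$-box
with $j\in E$ that meets $\ell$ contains $\ell$, so no such box is heavy.
Each point of $\ell\cap S$ therefore lies in a heavy $E$-box with
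$j\notin E$, and one set $E$ serves more than $\zeta D$ of these points.
The corresponding heavy boxes are distinct slices of the
$(E\cup\{j\})$-box through $\ell$. The density of $S_0$ in that box is thus
at least $\zeta\cdot\zeta^{\#E}$. So it is heavy, a contradiction. \qed

\end{document}
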